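# The framed field theory of a Lefschetz fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seidel constructed operations on the Floer cohomology groups of a Lefschetz fibration from surfaces with nonnegatively curved $\mathfrak{sl}_2(\mathbb R)$-connections. We determine the homotopy type of the space of such connections for every genus and all hyperbolic boundary values, and identify it with a space of branched framings. This proves the higher genus comparison with flat connections that Seidel suggested. We then extend his algebra to a Frobenius algebra indexed by all integers, construct the BV and Lie algebras he predicted, and prove his expected comparison with symplectic cohomology. Finally, we show that his connection in the Novikov variable satisfies the Leibniz rule for every framed operation.

## 1. Introduction

Let $E^{2n}$ be the total space of a proper symplectic Lefschetz fibration over the disc, with trivialized anticanonical bundle. Seidel [S] associates to it Floer cohomology groups $\mathcal H_r=HF^*(E,r)$, $r\in\mathbb Z$, over the real Novikov field $\mathbb K$. Each $\mathcal H_r$ has an automorphism $\Sigma$ with $\Sigma^r=1$. There are continuation maps $C:\mathcal H_r\to\mathcal H_{r+1}$, whose direct limit is the symplectic cohomology $SH^*(E)$.

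Operations on these groups come from the following spaces. Let $S$ be a compact connected oriented surface with nonempty boundary. On each boundary circle fix an $\mathfrak{sl}_2(\mathbb R)$-connection $a_i$ with hyperbolic holonomy. Let $\mathcal A(S)$ be the space of nonnegatively curved connections on the trivial bundle which extend the $a_i$. Using boundary orientations, put
$$b=1-\chi(S),\qquad R=\sum_i\operatorname{rot}(a_i),\qquad d=-\chi(S)-R.$$

### Previous results

Seidel showed that $\mathcal A(S)$ is empty for $d<0$. He found its homotopy type for genus zero with $d=0$, and for the annulus with $d=1$ [S, Propositions 4.1, 4.17, 4.20–4.22]. Building on a product due to Abouzaid and Ganatra, he obtained the following [S, Propositions 2.1–2.5]:

- a Gerstenhaber algebra $\mathcal H_1$, over which each $\mathcal H_r$ is a module;
- an associative product on $\bigoplus_{r\ge1}\mathcal H_r$;
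- a Lie bracket $\{\,,\}$ on $\bigoplus_{r\ge1}\mathcal H_r^\Sigma$;
- a connection $\nabla$ on each $\mathcal H_r$, provided that the Kodaira–Spencer class in $HF^2(E,1)$ vanishes.

He left open the extension of these structures [S, Remark 2.6], their relation to symplectic cohomology [S, Remark 2.8], the higher genus case [S, Remark 4.23], and the compatibility of $\nabla$ with the operations [S, end of §6]. The sequel [S2] treats the Fukaya category and the closed-open map for $r=1$. I know of no solution of these questions in the literature. For *flat* connections, the topology of the moduli spaces is known from work of Goldman, Hitchin and Mondello [Go, H, M].

### New results

**Theorem A.**

1. $\mathcal A(S)$ is weakly homotopy equivalent to the $d$-skeleton of the unit cubulation of $\mathbb R^b$. So it is homotopy discrete for $d=0$, a wedge of infinitely many $d$-spheres for $0<d<b$, and weakly contractible exactly when $d\ge b$.
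2. If $d=0$ and $\chi(S)<0$, the inclusion of the flat connections into $\mathcal A(S)$ is a weak equivalence. The same holds on a closed surface of genus at least two with extremal Euler number.

**Theorem B.** For the standard boundary values of §3, there are weak equivalences
$$\mathcal F(S)\longleftarrow\mathcal F^+(S)\longrightarrow\mathcal A(S),$$
where $\mathcal F(S)$ is the space of framings of $S$ with $d$ branch points. These maps commute with gluing and with diffeomorphisms fixing the boundary collars.

Thus the groups $\mathcal H_r$ form a framed topological field theory. Every closed oriented family of framed surfaces with boundary, of any genus, defines an operation. We call these *framed operations*.

**Theorem C.**

1. Seidel's products extend to a unital associative product on $\mathcal H=\bigoplus_{r\in\mathbb Z}\mathcal H_r$, graded by $r-1$. The map $\Sigma$ is an algebra automorphism, and
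$$xy=(-1)^{|x||y|}\,\Sigma^{r-1}(y)\,x\qquad(x\in\mathcal H_r).\tag{1}$$
There is a trace $\operatorname{tr}:HF^{2n}(E,-1)\to\mathbb K$ for which $\operatorname{tr}(xy)$ is a perfect pairing of $\mathcal H_r$ with $\mathcal H_{-r}$.
2. $C$ is multiplication by a central element $c\in HF^0(E,2)$.
3. The map $\iota:\mathcal H\to SH^*(E)$ takes each framed operation of connected surfaces with one output to the operation of the underlying unframed family. In particular, $SH^*(E)\cong\mathcal H/(c-1)$ as rings. Also, for $x\in\mathcal H_{r_1}^\Sigma$ and $y\in\mathcal H_{r_2}^\Sigma$ with $r_1,r_2\ge1$ and $r_0=r_1+r_2-1$,
$$\iota\{x,y\}=\Delta(\iota x\,\iota y)-\frac{r_0}{r_1}(\Delta\iota x)\,\iota y-(-1)^{|x|}\frac{r_0}{r_2}\,\iota x\,(\Delta\iota y).\tag{2}$$
The same formula, with $r_0/r_2$ read as $1$, holds for the Lie action of $\mathcal H_1$ on any $\mathcal H_{r_2}$.

Put $\mathcal P_r=\mathcal H_r^\Sigma$ for $r\ge1$, and $\mathcal P_0=\mathcal H_0$. Let $\xi$ be a symbol of degree one, and let $\hat{\mathcal P}_r$ be a second copy of $\mathcal P_r$. Set
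$$\mathcal S_r=\hat{\mathcal P}_r\oplus\xi\mathcal P_r\quad(r\ge1),\qquad\mathcal S_0=\xi\mathcal P_0.$$
For $r\ge1$, the space $\mathcal S_r$ is isomorphic to the cohomology of the mapping cone of $1-\Sigma$.

**Theorem D.** $\mathcal S=\bigoplus_{r\ge0}\mathcal S_r$ is a Batalin–Vilkovisky (BV) algebra, graded by $r-1$. The map $\mathcal S\to\mathcal H$ given by $\hat x\mapsto x$, $\xi y\mapsto0$ is an algebra homomorphism. The BV bracket induces a Lie bracket on $\xi\mathcal H_0[[u]]\oplus\bigoplus_{r\ge1}\mathcal P_r$, where $|u|=2$, which extends Seidel's bracket.

Theorems C and D answer all three parts of [S, Remark 2.6] on cohomology, with one necessary adjustment. That remark takes $\mathcal S_0=\mathcal H_0$. But a multiplicative map $\mathcal S\to\mathcal H$ cannot be the identity there unless $\mathcal H_0=0$, since $\mathcal S_0\mathcal S_0=0$ by the grading while $\operatorname{tr}(xy)$ is nondegenerate on $\mathcal H_0$.

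**Theorem E.** Suppose that the Kodaira–Spencer class vanishes, and fix a bounding cochain. Then Seidel's connection, extended to tensor products by the Leibniz rule, commutes with every framed operation. In particular, $\nabla$ commutes with $\Sigma$, is a derivation of the product and of the brackets, and satisfies
$$\partial_q\operatorname{tr}(x)=\operatorname{tr}(\nabla x),\qquad \nabla(Cx)-C(\nabla x)=(\nabla c)\,x.$$

Theorems A and B involve no Floer theory. Theorems C–E use the Floer-theoretic foundations of [S], recalled in §4.

Function spaces carry the $C^\infty$ topology. A condition imposed near a closed set is understood to hold on a uniform neighbourhood in compact families. The proof of Theorem A applies equally to smooth families, which is the convention of [S].

## 2. Proof of Theorem A

### Conventions

Identify $\mathbb R^2=\mathbb C$, and put $Jv=iv$ and $M(\zeta)v=\zeta\bar v$. The element $\alpha J+M(\zeta)$ of $\mathfrak{sl}_2(\mathbb R)$ is *nonnegative* if $\alpha\ge|\zeta|$, and *positive* if $\alpha>|\zeta|$. A path $g$ is nonpositive, or negative, if $g'g^{-1}$ is. A connection $A$ has curvature $-dA+A\wedge A$, and its parallel transport solves $g'g^{-1}=A$.

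Let $G=PSL_2(\mathbb R)$. We take parallel transport in the universal cover $\tilde G$. This group acts on $\mathbb R=\widetilde{\mathbb{RP}^1}$, normalized so that $e^{\pi tJ}$ is translation by $t$. Put $z=e^{\pi J}$ and $\sigma=e^{\pi J/2}$. Inequalities between elements of $\tilde G$ are pointwise on $\mathbb R$.

The stabilizer $B\subset\tilde G$ of $0$ consists of the products $h\,u(t)$. Here $h$ lies in the group $T\cong\mathbb R$ of positive diagonal matrices, and $u(t)=\left(\begin{smallmatrix}1&-t\\0&1\end{smallmatrix}\right)$. The element $u(t)$ is nondecreasing in $t$.

**Lemma 1.** The endpoints of negative paths starting at $1$ are exactly the elements $g<1$. For a smooth map $w:X\to\{g<1\}$ from a manifold, the space of pairs consisting of $x\in X$ and a negative path from $1$ to $w(x)$ projects to $X$ by a weak equivalence.

*Proof.* We use the standard conformal model of anti-de Sitter space. Write
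$$g=\sec\rho\,\big(e^{\tau J}+M(e^{i\varphi}\sin\rho)\big),\qquad0\le\rho<\pi/2.$$
This identifies $\tilde G$ with $\mathbb R\times U$, where $U$ is the open round hemisphere with polar coordinates $(\rho,\varphi)$. One computes
$$\det(dg)=\sec^2\rho\,(d\tau^2-d\rho^2-\sin^2\rho\,d\varphi^2).$$
So a path $(\tau(s),\gamma(s))$ is negative exactly when $\tau'<-|\gamma'|$. The displacement $t\mapsto g(t)-t$ has range $[\tau-\rho,\tau+\rho]/\pi$. Hence $g<1$ exactly when $\rho<-\tau$, which proves the first claim.

Given $\gamma$ and the endpoints, the choice of $\tau(s)$ is convex. It is possible exactly when $\operatorname{length}(\gamma)<-\tau(1)$. This condition is open, so we may allow $\gamma$ to be of Sobolev class $H^1$ without changing the weak homotopy type. Now replace $\gamma|_{[0,s]}$ by the radial geodesic to $\gamma(s)$, and let $s$ run from $0$ to $1$. This never increases the original length, and it retracts the space onto $X$. ∎

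### Step 1: coordinates

Choose $b$ disjoint oriented arcs $\alpha_j$ which cut $S$ into a disc. Let $\Gamma$ be the graph formed by these arcs and $\partial S$. We call its edges in $\partial S$ *segments*. If $b=0$, put one vertex on $\partial S$.

Apply a $\tilde G$-valued gauge transformation so that each $a_i$ is supported inside one segment, with parallel transport
$$g_i=z^{\operatorname{rot}(a_i)}h_i,\qquad h_i=\operatorname{diag}(\mu_i,\mu_i^{-1}),\quad\mu_i>1.$$
Let $x_j\in\tilde G$ be the transport along $\alpha_j$. The holonomy around the cut-open disc is a word $w(x)$ containing each of $g_i$, $x_j$ and $x_j^{-1}$ once. Choose the base point so that $w(x)=g_1v(x)$.

Put $y_j=x_j(0)$, and
$$W_k=\{y\in\mathbb R^b:\text{ at most }k\text{ coordinates are integers}\}.$$
The open set $W_d$ deformation retracts onto the $d$-skeleton of the cubulation with vertices $(\mathbb Z+\frac12)^b$. We will prove that
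$$y:\mathcal A(S)\longrightarrow W_d\quad\text{is well defined and is a weak equivalence.}\tag{3}$$
The idea of comparing boundary eigenlines along arcs is familiar for flat connections [K, FG].

### Step 2: reduction to paths

This step follows the proof of [S, Proposition 4.22]. Let $\mathcal Z$ be the space of pairs $(x,p)$, where $x\in\tilde G^b$ and $p$ is a nonpositive path from $1$ to $w(x)$. We claim that $\mathcal A(S)\simeq\mathcal Z$, compatibly with $x$.

Choose a square $Q=[0,1]^2$ in $S\setminus\Gamma$. The closure of its complement is a regular neighbourhood of $\Gamma$. Collapse first small discs around the vertices, and then strips along the edges. This gives a homotopy of smooth self-maps of $S$ with nonnegative Jacobian, preserving that neighbourhood, each edge, and the $a_i$. The final map sends a slightly larger neighbourhood into $\Gamma$. Pulling back shows that $\mathcal A(S)$ is equivalent to the subspace $\mathcal A_Q$ of connections whose curvature is supported in the interior of $Q$.

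For $A\in\mathcal A_Q$, transport the frame at the base point to $(0,0)\in Q$ along a fixed path. Then transport it up the left edge, and then horizontally. In the resulting gauge, $A|_Q=A_2\,dt$. Let $\Pi(s,t)$ be the transport from $(s,0)$ to $(s,t)$, and put
$$\Phi=\partial_t(\Pi^{-1}\partial_s\Pi)=\Pi^{-1}(\partial_sA_2)\Pi.$$
Nonnegative curvature means that $\Phi\le0$. The path $p(s)=\Pi(s,1)$ runs from $1$ to $w(x)$ and satisfies $p^{-1}p'=\int_0^1\Phi\,dt$.

Conversely, $\Phi$ determines the connection on $Q$, and $x$ determines the flat connection outside $Q$, both up to gauge. The equation $p(1)=w(x)$ is the condition for the two to glue. So $\mathcal A_Q$ is a principal bundle over the space of such pairs $(x,\Phi)$, for the contractible group of maps $(S,\partial S)\to(\tilde G,1)$.

Given a nonpositive path $p$ which is stationary near its ends, the possible $\Phi$ form a convex set. This set contains $\beta(t)p^{-1}p'$, where $\beta$ is a fixed bump function of integral one. Reparametrization removes the stationarity condition. This proves the claim.

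### Step 3: making the inequality strict

For $k\in\tilde G$, define $k\cdot x$ by changing the frame by $k$ at all arc endpoints on the first boundary circle. Then $v(k\cdot x)=kv(x)k^{-1}$.

Since $\mu_1>1$, there is an off-diagonal matrix $\eta$ with $\operatorname{Ad}(g_1)\eta-\eta=-J$. Put $k_\epsilon=e^{\epsilon\eta}$ and $n(\epsilon)=k_\epsilon^{-1}g_1k_\epsilon g_1^{-1}$. Then
$$n'n^{-1}=-\operatorname{Ad}(k_\epsilon^{-1})J,\qquad w(k_\epsilon\cdot x)=k_\epsilon\,n(\epsilon)w(x)\,k_\epsilon^{-1}.$$
Therefore
$$(x,p(s))\longmapsto\big(k_\epsilon\cdot x,\;k_\epsilon\,n(\epsilon s)p(s)\,k_\epsilon^{-1}\big)$$
is a deformation of $\mathcal Z$. For every $\epsilon>0$ it lands in the subspace where the path is negative. So that subspace is equivalent to $\mathcal Z$. By Lemma 1, it projects by a weak equivalence to the open set
$$X=\{x\in\tilde G^b:w(x)<1\}.$$

### Step 4: the strata

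Let $F$ be an open face of codimension $k$ in the cubulation with vertices $\mathbb Z^b$.

**Lemma 2.** If some $x$ with $y(x)\in F$ satisfies $w(x)\le1$, then $k\le d$. If $k\le d$, then $X\cap y^{-1}(F)$ is nonempty and contractible.

*Proof.* Suppose first that $k=b$. Then $y^{-1}(F)\cong B^b$ is contractible. On it, $w=z^R\beta$, where $\beta\in B$ has diagonal part $\prod h_i\ne1$. The displacement of $\beta$ takes both signs and has absolute value less than one. So each of $w\le1$ and $w<1$ is equivalent to $R\le-1$, that is, to $b\le d$.

Now suppose that $k<b$. On $F$, for each $j$, either $y_j=n_j$ or $n_j<y_j<n_j+1$, with $n_j\in\mathbb Z$. Set $\epsilon_j=0$ in the first case and $\epsilon_j=1$ in the second. Introduce a real parameter $t_v$ for each vertex $v$ of $\Gamma$. If $\alpha_j$ runs from $v$ to $v'$, write
$$x_j=u(t_{v'})\,z^{n_j}\sigma^{\epsilon_j}m_j\,u(-t_v),\qquad m_j\in T.$$
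By the Bruhat decomposition, $(m,t)\mapsto x$ is a fibre bundle $T^b\times\mathbb R^{2b}\to y^{-1}(F)$ with fibre $\mathbb R^k$.

In the cyclic word $w$, group the factors $u(\pm t_v)$ with the adjacent segments. A segment $e$ from $v$ to $v'$, with transport $g_e$, then contributes
$$u(-t_{v'})\,g_e\,u(t_v)=u(\tau_e)\,g_e,\qquad\tau_e=\lambda_et_v-t_{v'}.$$
Here $\lambda_e=1$, except on one segment of each boundary circle, where $\lambda_e=\mu_i^2>1$. Hence $t\mapsto\tau$ is a linear isomorphism. In the coordinates $(m,\tau)$, the set $\Omega=\{w<1\}$ is preserved by decreasing any $\tau_e$.

The cyclic word contains $b-k$ factors $\sigma$ and $b-k$ factors $\sigma^{-1}=z^{-1}\sigma$. Hence $w$ is conjugate to
$$z^{R-b+k}\,w_0,\qquad w_0=\prod_{l=1}^{2(b-k)}\sigma\beta_l,\qquad\beta_l\in B.$$
Each $\beta_l$ contains at least one segment. So $\beta_l=h'_l\,u(\tau'_l)$, where $h_l'\in T$ is independent of $\tau$, and $\tau'_l$ is a nonzero linear form in $\tau$ with nonnegative coefficients.

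Every $\sigma\beta_l$ maps $[0,\infty)$ into $[\frac12,\infty)$, so $w_0(0)>0$. Thus $w\le1$ forces $R-b+k\le-1$. This is the inequality $k\le d$.

Conversely, assume $k\le d$. Replace $\tau$ by $\tau-L(1,\dots,1)$. As $t\to-\infty$, the element $u(t)$ pushes compact subsets of $(0,1)$ towards $0$. So for large $L$, each $\sigma\beta_l$ maps $[\frac12,\frac34]$ into itself. Then $w_0$ has a fixed point, $\operatorname{rot}(w)=R-b+k<0$, and therefore $w<1$. The required $L$ is uniform on compact sets of $(m,\tau)$.

In particular, $\Omega$ is nonempty. Any compact subset of $\Omega$ can be translated inside $\Omega$ until its convex hull lies in $\Omega$. So $\Omega$ is contractible, and hence so is $X\cap y^{-1}(F)$. ∎

### Step 5: assembling the strata

By Step 2 and Lemma 2, $y$ maps $\mathcal A(S)$, $\mathcal Z$ and $X$ into $W_d$. The map $y:X\to W_d$ is a submersion. Put $X_k=X\cap y^{-1}(W_k)$.

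For $k\le d$, the set $W_k\setminus W_{k-1}$ is a closed submanifold of $W_k$. Lemma 2 says that $X_k\setminus X_{k-1}\to W_k\setminus W_{k-1}$ is a homotopy equivalence. The derivative of $y$ identifies the normal bundles, so the normal sphere bundles are also equivalent.

Each of $X_k$ and $W_k$ is the homotopy pushout of the submanifold and its complement along the normal sphere bundle. By induction on $k$, the map $X_k\to W_k$ is an equivalence. This proves (3) and Theorem A(1).

### Flat connections

A gauge transformation which is trivial on $\partial S$ translates $y$ by its class in $H^1(S,\partial S)=\mathbb Z^b$. So for $d=0$, the components of $\mathcal A(S)$ are weakly contractible, and this group permutes them simply transitively. The same is true of the space of flat connections, by Goldman's theorem [S, Proposition 4.10]. Hence the inclusion is a weak equivalence.

Now let $N$ be closed, of genus $g\ge2$. Fix the sign of the Euler number $e$ so that nonnegative curvature gives
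$$z^e\prod_{i=1}^g[f_i,f_i']\le1\tag{4}$$
for lifted holonomies $f_i,f_i'$ along standard generators. The extremal case is $e=2g-2$.

We claim that $f_1$ is hyperbolic. Every commutator has displacement greater than $-1$ somewhere, since $ff'f^{-1}\le z^{-1}f'$ would contradict the conjugation invariance of rotation numbers. Displacements oscillate by less than one, so the displacement of a commutator is everywhere greater than $-2$. If $f_1$ were not hyperbolic, then $z^l\le f_1\le z^{l+1}$ for some $l$, and so $[f_1,f_1']\ge z^{-1}$. Evaluate the product of commutators at a point where the last factor has displacement greater than $-1$. The total displacement exceeds $-1-2(g-2)-1=-e$, contradicting (4).

Let $\gamma$ be the nonseparating curve with holonomy $f_1$. The restriction of any nonnegatively curved connection to $\gamma$ is gauge equivalent to $\lambda M(1)\,dt$ for a unique $\lambda>0$. The gauge transformation is unique up to $T$. So both the gauge group $\mathcal G$ and $\mathcal A(N)$ fibre over $C^\infty(\gamma,G)/T$.

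Let $S$ be $N$ cut along $\gamma$; it has $d=0$. The fibre of $\mathcal G$ is equivalent to $H^1(S,\partial S)$. After collapsing a collar of $\gamma$, the fibre of $\mathcal A(N)$ is equivalent to the union of the spaces $\mathcal A(S)$ over all $\lambda>0$. Steps 1–5 apply to this union, with $\lambda$ treated as one more convex coordinate alongside the $m_j$. So the orbit map $\mathcal G\to\mathcal A(N)$ is a weak equivalence on fibres, and hence a weak equivalence.

The flat connections form a principal $\mathcal G$-bundle over Teichmüller space [Go]. So their orbit map is also a weak equivalence. This proves Theorem A(2). ∎

## 3. Proof of Theorem B

Declare each boundary circle to be an input or an output, and give it an integer label $r$. Choose collars with oriented coordinates $(s,t)$, $t\in\mathbb R/\mathbb Z$. We require that $\partial_t$ gives the boundary orientation at inputs, and the opposite orientation at outputs. The *standard boundary value* with label $r$ is
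$$a^{(r)}=\big(M(e^{2\pi irt})+\pi rJ\big)\,dt.$$
It is the gauge transform of $M(1)\,dt$ by $e^{\pi rtJ}$, so it is hyperbolic with rotation number $r$. With these boundary values,
$$d=-\chi(S)+\sum_{\rm out}r-\sum_{\rm in}r.$$

**Definition.** A *branched framing* consists of a complex structure on $S$, a $(1,0)$-form $\vartheta$, and a real one-form $\omega$, such that:

- $d\vartheta=-i\omega\wedge\vartheta$;
- $d\omega<0$ at the zeros of $\vartheta$;
- $\vartheta=e^{-2\pi irt}(dt-i\,ds)$ near each boundary circle.

Let $\mathcal F(S)$ be the space of branched framings.

The first condition says that $\vartheta$ is locally a holomorphic form times a nonvanishing function. So its zeros form an effective divisor, which has degree $d$ by the Poincaré–Hopf theorem. If $d=0$, a branched framing is just an oriented trivialization of $TS$ which is standard near the boundary, since $\vartheta$ then determines the other data.

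Put $\mathrm{vol}=\frac i2\vartheta\wedge\bar\vartheta$, and consider the classical Cartan connection
$$A(\vartheta)=M(\bar\vartheta)+\tfrac12\omega J.\tag{5}$$
It has the standard boundary values. We have $[J,M(\zeta)]=2M(i\zeta)$, and $M(\zeta)M(\zeta')$ is multiplication by $\zeta\bar\zeta'$. It follows that the curvature of (5) is $\frac12(4\,\mathrm{vol}-d\omega)J$.

Let $\mathcal F^+(S)\subset\mathcal F(S)$ be the subspace where $d\omega<4\,\mathrm{vol}$. Away from the zeros, this says that the metric $|\vartheta|^2$ has Gauss curvature greater than $-4$. The maps in Theorem B are the inclusion and (5). Both are local, so they commute with gluing and diffeomorphisms. For $d<0$ all three spaces are empty, so assume $d\ge0$.

**The inclusion is a weak equivalence.** Take a compact family in $\mathcal F(S)$, standard on a fixed collar. First lengthen the collar by stretching $ds$, which keeps it flat. Then multiply $\vartheta$ by $\lambda^\psi$, where $\lambda$ runs from $1$ to $\Lambda$. Here $\psi$ is zero near $\partial S$, equals one off the collar, and varies slowly along the lengthened part.

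Off the collar, $\omega$ is unchanged and $\mathrm{vol}$ is multiplied by $\lambda^2$. So a large $\Lambda$ achieves $d\omega<4\,\mathrm{vol}$ there. On the collar, the Gauss curvature stays close to zero if the collar was made long enough. This deforms the family into $\mathcal F^+$, and members which start in $\mathcal F^+$ stay there.

**The homotopy type of $\mathcal F(S)$.** Record the complex structure, the divisor, and the homotopy class of $\vartheta$ among forms with that divisor. Two forms with the same record differ by a factor $e^f$, for a unique function $f$ vanishing near $\partial S$. The inequality at the zeros is an open convex condition on $f$. It can be met by adding a large real function which is strictly superharmonic near the divisor.

Local choices can therefore be combined by partitions of unity. The space of complex structures is contractible. Hence $\mathcal F(S)$ is weakly equivalent to a covering of $\operatorname{Sym}^d(\operatorname{int}S)$ with group $H^1(S,\partial S)$.

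Retract $S$ onto the bouquet of $b$ circles dual to the arcs $\alpha_j$. Let $T_d$ be the $d$-skeleton of the torus $(S^1)^b$. It embeds in the $d$-th symmetric product of the bouquet, by placing at most one point on each open loop and the remaining points at the vertex.

This embedding is a homotopy equivalence; compare [O]. Indeed, the two spaces are the unions, over $k_1+\dots+k_b\le d$, of the subcomplexes $\prod_j\operatorname{Sym}^{\min(k_j,1)}S^1$ and $\prod_j\operatorname{Sym}^{k_j}S^1$. Both collections are closed under intersection, and $S^1\to\operatorname{Sym}^kS^1$ is an equivalence for $k\ge1$.

When a zero runs around the $j$-th loop, the winding number of $\vartheta(\dot\alpha_j)$ changes by $\pm1$, and the other winding numbers do not change. So over $T_d$, our covering is the $d$-skeleton $K_d\subset\mathbb R^b$. We obtain a weak equivalence $K_d\to\mathcal F(S)$, $p\mapsto\vartheta_p$. Whenever $p_j\in\mathbb Z$, it equals the winding number of $\vartheta_p(\dot\alpha_j)$, up to a fixed sign and constant.

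**The map (5) is a weak equivalence.** Fix a metric which is standard on the collars and in which the $\alpha_j$ are geodesics orthogonal to $\partial S$. Choose the $\vartheta_p$ so that $|\vartheta_p|^2$ depends only on the image of $p$ in $T_d$, and equals the fixed metric near $\alpha_j$ whenever $p_j\in\mathbb Z$. These are again convex conditions which can be met locally. Since $T_d$ is compact, the deformation above moves the whole family into $\mathcal F^+$. It keeps these arcs geodesic.

Suppose $p_j\in\mathbb Z$. Rotate the frame along $\alpha_j$ so that $\vartheta_p(\dot\alpha_j)>0$. The transport along this geodesic becomes $e^{\ell M(1)}$, where $\ell$ is its length. This element preserves the interval $(0,\frac12)$.

At a boundary point, the attracting line of the boundary holonomy is the positive eigenline of $M(\bar\vartheta_p(\mathbf t))$, where $\mathbf t$ is the oriented boundary tangent. In the rotated frame, it lies at $\frac14$ at the start of $\alpha_j$ and at $-\frac14$ at the end. So the transported line is ahead of the final line by an amount in $(0,1)$.

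The gauge transformation of Step 1 moves these attracting lines to $0$. Undoing the rotation, we find that $y_j\notin\mathbb Z$, and that $\lfloor y_j\rfloor$ equals the winding number up to a fixed sign and constant. After normalizing the coordinates on $K_d$,
$$p_j\in\mathbb Z\quad\Longrightarrow\quad p_j<y_j(A(\vartheta_p))<p_j+1.$$

Every $p\in K_d$ has at least $b-d$ integer coordinates. So the straight line from $y(A(\vartheta_p))$ to $p+(\frac12,\dots,\frac12)$ stays in $W_d$. Hence the composite
$$K_d\to\mathcal F^+(S)\to\mathcal A(S)\to W_d$$
is a weak equivalence. The outer two maps are weak equivalences, so the middle one is too. ∎

## 4. Proof of Theorem C

### The input from Floer theory

We use the following facts from [S, §§9–10].

**(F1)** Consider a family of surfaces with parametrized boundary and nonnegatively curved connections, with fixed elliptic or hyperbolic boundary values. Let the base $P$ be a compact oriented manifold with corners. The surfaces may break along necks over its boundary. Generic perturbation data, chosen inductively over the faces, define a map $\phi_P$ between tensor products of Floer complexes, with
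$$\delta\phi_P=\phi_{\partial P}.$$
Here $\delta$ is the differential, and a product face of broken surfaces contributes the composite of the maps of its factors. (We have multiplied Seidel's maps by $(-1)^{p(p-1)/2}$, where $p=\dim P$.) For closed $P$, the induced operation on cohomology is bordism invariant and compatible with gluing.

**(F2)** The continuation maps between elliptic and hyperbolic boundary values are given by annuli. They compose to give $C$, and they identify $\varinjlim\mathcal H_r$ with $SH^*(E)$. The operations on $SH^*(E)$ are defined by connections $\beta\otimes J$ with $d\beta\le0$.

**(F3)** The BV operator $\Delta_0$ on $\mathcal H_0$, obtained by rotating one boundary parametrization of a cylinder, vanishes.

In (F1), the connections should be independent of $s$ near the boundary. We arrange this by collapsing collars, which changes neither the homotopy types nor gluing up to homotopy. Theorem B and (F1) now define the framed operations. The standard framed cylinder gives the identity, as one sees by scaling the $ds$-component of (5) to zero.

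### Framings in genus zero

Remove $m$ discs from the unit disc. Parametrize the outer circle by $e^{-2\pi it}$, and the inner circles by $\zeta_j+\rho_je^{-2\pi it}$ with $\rho_j\in\mathbb C^*$. Let $fD_m$ be the space of these configurations. Regard the inner circles as inputs with labels $\mathbf r=(r_1,\dots,r_m)$. The outer circle is an output with label $r_0=1+\sum_j(r_j-1)$, so $d=0$.

Consider the form $i\prod_j(\zeta-\zeta_j)^{r_j-1}d\zeta$. Along the outer circle, it is the standard form times a factor with a preferred logarithm. Along the $j$-th circle, there is also the constant factor
$$\kappa_j=\rho_j^{\,r_j}\prod_{k\ne j}(\zeta_j-\zeta_k)^{r_k-1}.$$
So a homotopy class of framings is a choice of real numbers $\nu_j$ with $2\pi\nu_j\equiv\arg\kappa_j$. These choices form a $\mathbb Z^m$-covering $\mathcal Y(\mathbf r)\to fD_m$.

Suppose that a configuration is inserted into the $j$-th disc of another, and let the radius of that disc tend to zero. The form for the glued configuration then converges on each piece, up to a constant factor, to the form for that piece. So in this limit, gluing adds $\nu_j$ to each number $\nu$ of the inserted configuration and leaves the others unchanged.

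The automorphism $\Sigma$ is given by the annulus with $\rho_1>0$ and $\nu_1=1$ [S, Example 5.4]. Applying it at the $j$-th input adds one to $\nu_j$. Applying it at the output adds one to every $\nu_j$.

### The algebra

Define the product by two discs on the imaginary axis, the first below the second, with $\rho_j>0$ and
$$\nu_1=-\tfrac14(r_2-1),\qquad\nu_2=\tfrac14(r_1-1).$$
Both triple products have three discs in vertical order, with
$$\nu_j=\tfrac14\sum_{k<j}(r_k-1)-\tfrac14\sum_{k>j}(r_k-1).$$
This proves associativity. The configuration with $m=0$ defines an element of $\mathcal H_1$. Inserting it into either input leaves an annulus with $\nu=0$, so it is a unit. The rules for $\Sigma$ give $\Sigma(xy)=\Sigma x\,\Sigma y$.

Now exchange the two discs by an anticlockwise half-turn, keeping the $\rho_j$ fixed. We arrive at $\nu_1=\frac14(r_2-1)$ and $\nu_2=\frac34(r_1-1)$. The product in the opposite order has the same $\nu_1$, and has $\nu_2=-\frac14(r_1-1)$. The difference is $r_1-1$, which proves (1). In particular, $\Sigma$-invariant elements are central.

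The trace is given by the framed disc with one input of label $-1$. Then $\operatorname{tr}(xy)$ is given by a framed annulus with inputs $r$ and $-r$. There is also a framed annulus with outputs $r$ and $-r$. Gluing the two along either circle gives a framed cylinder, whose operation is a power of $\Sigma$. So the pairing is perfect.

**Agreement with Seidel's products.** His action of $\mathcal H_1$ uses the component in which capping the inputs of label one gives the identity [S, proof of Proposition 5.15]. This is the component $\nu_m=0$, which is ours.

His product for positive labels uses $r$-fold covers of a single boundary value, which we take to be $a^{(1)}$ [S, Proposition 5.19]. It is defined by a flat connection with rotation number zero along paths in the right half-plane, from the base point of the outer circle to those of the inner circles. Our framing has winding number zero along these paths.

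Take a metric of curvature $-4$ with geodesic boundary of lengths $r_j$, and an orthonormal framing in our class. Then (5) is flat and has Seidel's boundary values. Each path is homotopic to a geodesic orthogonal to the boundary, with boundary segments attached. So its transport has the form $h\,e^{\ell M(\pm i)}h'$ with $h,h'\in T$. This element maps one of $[0,\frac12]$ and $[-\frac12,0]$ into itself, and hence has rotation number zero. Finally, long rotationally symmetric cylinders change the boundary lengths to one. They induce the canonical identifications of [S, Proposition 5.9(ii)]. So the products agree, and C(1) is proved.

### Continuation maps

The disc with one output of label $2$ has $d=1$ and $b=0$. By Theorem A it defines a canonical class $c$, and $\Sigma c=c$. So $c$ is central.

Multiplication by $c$ and the map $C$ are both given by annuli with $d=b=1$. The space of connections on such an annulus is connected, so the two maps agree. This proves C(2).

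### Symplectic cohomology

Take a framed family with one output, of label $r_0$, and let $N$ be large. We build two families of connections with output label $N$.

- Use the framed family, followed by $N-r_0$ continuation annuli.
- Continue each input $r_j$ to the elliptic rotation number $r_j+\frac12$. Use connections $\beta\otimes J$ on the same surfaces, with output $N-\frac12$. Then continue to $N$.

The underlying families of surfaces are the same, and so are the hyperbolic boundary values. Both have $d=N-r_0\ge b$. By Theorem A, the two families of connections are homotopic. By (F2), $\iota$ therefore intertwines the two operations. In particular, $\varinjlim\mathcal H_r=\mathcal H/(c-1)\to SH^*(E)$ is a ring isomorphism.

Seidel's bracket is given by a class in $H_1(\mathcal Y(r_1,r_2);\mathbb Q)$. The discs move once around each other, while $\rho_j$ rotates $1-r_0/r_j$ times [S, Lemmas 5.14 and 5.22]. On $SH^*(E)$, the first motion gives $\Delta(XY)-(\Delta X)Y-(-1)^{|X|}X\Delta Y$. Full rotations of $\rho_1$ and $\rho_2$ give $(\Delta X)Y$ and $(-1)^{|X|}X\Delta Y$. Adding these contributions gives (2). ∎

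## 5. Proof of Theorem D

Let $\operatorname{pr}:\mathcal H_r\to\mathcal P_r$ be the average over $\Sigma$ for $r\ge1$, and the identity for $r=0$. For $x\in\mathcal P_{r_1}$ and $y\in\mathcal P_{r_2}$, define
$$\begin{aligned}
\hat x\,\hat y&=\widehat{xy}+\frac{\xi\{x,y\}}{r_1+r_2-1},&\qquad\xi x\cdot\xi y&=0,\\
\hat x\cdot\xi y&=(-1)^{|x|}\xi\operatorname{pr}(xy),&\xi x\cdot\hat y&=\xi\operatorname{pr}(xy).
\end{aligned}\tag{6}$$
For $x\in\mathcal P_r$, define
$$\Delta\hat x=0,\qquad\Delta(\xi x)=\begin{cases}r\hat x,&r\ge1,\\-\xi\Delta_0x,&r=0.\end{cases}\tag{7}$$
Clearly $\Delta^2=0$, and the map $\mathcal S\to\mathcal H$ is multiplicative. We must check that $\hat1$ is a unit, that the product is graded commutative and associative, and that $\Delta$ satisfies the seven-term relation.

Each component of these identities says that a class in $H_{\le2}(\mathcal Y(\mathbf r);\mathbb Q)$ acts by zero. In these degrees, homology and oriented bordism agree, so such classes act by (F1). By Getzler's theorem [Ge], the groups $H_*(fD_m;\mathbb Q)$ form the operad of BV algebras. The projections
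$$f:H_*(\mathcal Y(\mathbf r);\mathbb Q)\to H_*(fD_m;\mathbb Q)$$
respect composition. They send the product to the product, $\operatorname{pr}$ to the identity, $\Delta_0$ to the BV operator, and the bracket to the expression in (2).

**All the classes in question lie in $\ker f$.** Let $(V,\Delta_V)$ be any BV algebra over $\mathbb Q$. Then $V[t^{\pm1},\xi]$, with $\xi$ odd and $t$ of degree zero, is a BV algebra with operator
$$\Delta=\Delta_V+(1+t\partial_t)\partial_\xi.$$
For $x\in Vt^{r-1}$ with $r\ge1$, put $\hat x=x-r^{-1}\xi\Delta_Vx$. Direct substitution gives (6) and (7), with $\operatorname{pr}=1$, $\Delta_0=\Delta_V$, and the bracket given by (2). So the images of our identities under $f$ hold in every BV algebra, as claimed.

**Lemma 3.** Suppose that $r_j\ge1$ for $j<m$. Then $f$ induces an injection on the coinvariants of the deck group $\mathbb Z^m$.

*Proof.* Let $\mathrm{Conf}_m$ be the space of disc configurations without parametrizations. Forget $\arg\rho_j$ and $\nu_j$ for $j<m$. This gives a fibration $\mathcal Y(\mathbf r)\to Z$, where $Z$ is a $\mathbb Z$-covering of $\mathrm{Conf}_m\times S^1$. Its fibre is equivalent to the finite set $\prod_{j<m}\mathbb Z/r_j$. So the coinvariants of $\mathbb Z^{m-1}$ are $H_*(Z;\mathbb Q)$.

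By the Wang sequence, the coinvariants of the remaining factor $\mathbb Z$ inject into $H_*(\mathrm{Conf}_m\times S^1;\mathbb Q)$. The map from $\mathcal Y(\mathbf r)$ to $\mathrm{Conf}_m\times S^1$ factors through $fD_m$. ∎

**Identities with at most one input from $\mathcal S_0$.** Number that input last. Suppose that the output label $r_0$ is positive. The other inputs are $\Sigma$-invariant, and applying $\operatorname{pr}$ to the output changes nothing. Since $\Sigma$ at the output is the diagonal deck transformation, the action factors through the coinvariants of $\mathbb Z^m$. So the identity follows from Lemma 3.

If $r_0=0$, all other inputs have label one, and every operation involved lies in the component $\nu_m=0$. That component is equivalent to $\mathrm{Conf}_m\times S^1$. So $f$ is injective on its homology, and the identity follows again.

**Identities with two inputs $\xi y_1,\xi y_2\in\mathcal S_0$.** Products of two $\xi$-terms vanish. So the only nontrivial case is the seven-term relation with third input $\hat x$, where $x\in\mathcal P_r$ and $r\ge2$. Two terms survive, and the relation becomes
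$$\operatorname{pr}\big(\operatorname{pr}(xy_1)\,y_2\big)=(-1)^{|x||y_1|}\operatorname{pr}\big(y_1\operatorname{pr}(xy_2)\big).$$
The element $x$ is invariant and central. So the two sides are the averages, over $k\in\mathbb Z/(r-1)$, of
$$\operatorname{pr}\big(x\,\Sigma^k(y_1)\,y_2\big)\qquad\text{and}\qquad\operatorname{pr}\big(x\,y_1\,\Sigma^{-k}(y_2)\big).$$
For $r=2$, only $k=0$ occurs, and the two are equal. For $r\ge3$, they are equal because $\operatorname{pr}\circ\Sigma=\operatorname{pr}$ on $\mathcal H_{r-2}$. Thus $\mathcal S$ is a BV algebra.

The operator $\Delta$ is a derivation of the BV bracket. So the bracket descends to the cohomology of $\bigoplus_r\mathcal S_r[[u]]$ with differential $u\Delta$. By (7) and (F3), this cohomology is $\xi\mathcal H_0[[u]]\oplus\bigoplus_{r\ge1}\hat{\mathcal P}_r$. Finally,
$$[\hat x,\hat y]=\Delta(\hat x\hat y)=\widehat{\{x,y\}}.$$
So this bracket extends Seidel's. ∎

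## 6. Proof of Theorem E

We use Seidel's differentiation formalism [S, §§6, 10c], which comes from [S3]. Let $\Omega$ be a real cycle dual to the symplectic class, and weight each Floer solution $u$ by $q^{u\cdot\Omega}$. For a family $Q$ of surfaces with a marked point, let $\phi_Q^\bullet$ count the solutions which send that point to $q^{-1}\Omega$. These maps also satisfy (F1). Write $\partial_q$ for differentiation of coefficients in the basis of periodic orbits. Three families are relevant.

- A disc with a marked point and an output of label one gives the Kodaira–Spencer cocycle $k$. We are given $\theta$ with $\delta\theta=k$.
- Let $L$ be the family of standard cylinders in which the marked point runs around a circle. Then $\phi^\bullet_L=\partial_q\delta-\delta\partial_q$.
- For a closed family over $P$, let $P_\bullet$ be its total space, regarded as parametrizing a marked point, with perturbation data pulled back from $P$. Differentiating $q^{u\cdot\Omega}$ gives $\phi^\bullet_{P_\bullet}=\partial_q\phi_P-\phi_P\partial_q$.

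With the orientations used in these formulas, $\partial P_\bullet$ has one face $-L\times P$ for each output, and one face $(-1)^{\dim P}P\times L$ for each input.

The key point is that a framing lets us replace a marked point, wherever it lies, by an input of label one. Let $Q$ be a family of framed surfaces with a marked point. Deform the framing near the point to that of a small Euclidean disc. This is a contractible choice, because the framing prescribes the coordinate to first order. Then use one fixed homotopy, supported in that disc, to turn it into a standard cylinder of label one capped by a marked disc. Finally, stretch this cylinder.

We obtain a family $\hat Q=[0,\infty]\times Q$. At $0$ it is $Q$. At $\infty$ it breaks into the marked disc and a family $Q^\circ$ with an extra input of label one.

Carry this out first for $L$. Then carry it out for $P_\bullet$, extending the choices induced on $\partial P_\bullet$. By Theorems A and B, each framing singles out a weakly contractible component of the space of connections, compatibly with gluing. So connections can be chosen inductively over the faces. We choose them to extend the given ones on $Q$, and to equal the connection defining $k$ on the broken-off disc.

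Define
$$\psi_Q=(-1)^{\dim Q}\phi_{Q^\circ}(\theta,\cdot)-\phi^\bullet_{\hat Q}.$$
By (F1),
$$\begin{aligned}
\delta\phi^\bullet_{\hat Q}&=\phi_{Q^\circ}(k,\cdot)-\phi^\bullet_Q-\phi^\bullet_{\widehat{\partial Q}},\\
\delta\big(\phi_{Q^\circ}(\theta,\cdot)\big)&=\phi_{\partial Q^\circ}(\theta,\cdot)+(-1)^{\dim Q}\phi_{Q^\circ}(k,\cdot).
\end{aligned}$$
The terms containing $k$ cancel in $\delta\psi_Q$, which leaves
$$\delta\psi_Q=\phi^\bullet_Q-\psi_{\partial Q}.\tag{8}$$

For $Q=L$, equation (8) says that $\nabla=\partial_q+\psi_L$ is a chain map. The family $L^\circ$ defines the Lie action of $\mathcal H_1$, and $\hat L$ is a homotopy of the kind which defines the map $\rho$ in [S, Lemma 6.1]. So $\nabla=\partial_q+\rho-[\theta,\cdot]$ is Seidel's connection [S, Proposition 6.3].

Now take $Q=P_\bullet$. On its boundary faces, the composition rule gives
$$\psi_{L\times P}=\psi_L\phi_P,\qquad\psi_{P\times L}=(-1)^{\dim P}\phi_P\psi_L.$$
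Let $\psi_L$ act on tensor products as the sum of its actions on the factors. Then (8) reads
$$\delta\psi_{P_\bullet}=\partial_q\phi_P-\phi_P\partial_q+\psi_L\phi_P-\phi_P\psi_L=\nabla\phi_P-\phi_P\nabla.$$
Hence $\nabla$ commutes with $\phi_P$ on cohomology.

The product, the trace and $\Sigma$ are framed operations, and the brackets are rational multiples of framed operations. The formula for $\nabla C-C\nabla$ follows from $Cx=cx$ and the Leibniz rule. ∎
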